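\documentclass[reqno,twoside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=425pt,textheight=664pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Support Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\aq}{\mathfrak{a}_{\mathfrak{q}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Rt}{\mathcal{R}}
\newcommand{\St}{\mathcal{S}}
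\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Es}{\mathscr{E}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\Ns}{\mathscr{N}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Vs}{\mathscr{V}}
\newcommand{\WH}{W_{K\cap H}}
\newcommand{\WP}{W_{M_P\cap K\cap H}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

\title{An elementary proof of the support theorem\\ for Radon transforms on reductive symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuit's support theorem bounds the support of a distribution on a reductive symmetric space $G/H$ in terms of the support of its Radon transform along the unipotent radical of a $\sigma\circ\theta$-stable parabolic subgroup. The original proof rests on the Fourier inversion formula of Van den Ban and Schlichtkrull.

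We prove the theorem in the same generality without Fourier analysis on $G/H$. A first order differential inequality shows that the $K$-finite functions whose integrals over a suitable family of horospheres vanish form a module over an algebra of bounded functions. By the Stone--Weierstrass theorem they then vanish on each of these horospheres. For the horospherical transform the argument also removes the convexity assumption from the theorem.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\protect\numberline{}Introduction}

On a Riemannian symmetric space of the noncompact type, the horospherical transform assigns to a function its integrals over all horospheres. Helgason \cite[Lemma 8.1]{Hel73} showed that a test function is supported in a closed ball as soon as its integrals over the horospheres disjoint from that ball are zero. Kuit \cite{Kui13} extended this result to reductive symmetric spaces, to non-minimal parabolic subgroups, and to distributions that need not have compact support. The purpose of this article is to give a short proof of Kuit's theorem.

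Let $X=G/H$ be a reductive symmetric space with involution $\sigma$ and base point $x_0$. Let $K$ be the fixed point group of a Cartan involution $\theta$ that commutes with $\sigma$, and let $\aq$ be a maximal abelian subspace of the joint $-1$-eigenspace of $\sigma$ and $\theta$. To a $\sigma\circ\theta$-stable parabolic subgroup $P=M_PA_PN_P=L_PN_P$ containing $\exp\aq$ belong the space $\Xi_P=G/(L_P\cap H)N_P$, with base point $\xi_P$, and the transform
$$
\Rt_P\phi(g\cdot\xi_P)=\int_{N_P}\phi(gn\cdot x_0)\,dn .
$$
For $S\subseteq\aq$ put $X(S)=K\exp(S)\cdot x_0$ and $\Xi_P(S)=K\exp(S)\cdot\xi_P$. Let $\Gamma_P\subseteq\aq$ be the convex cone generated by the vectors dual to the roots of $N_P$. For a subgroup $K'$ of $K$, let $W_{K'}$ be the group of maps by which the normalizer of $\aq$ in $K'$ acts on $\aq$. Kuit's class of distributions $\Vs_P(X)$ is recalled in Section \ref{ss:spaces}; it contains all compactly supported distributions and all rapidly decreasing functions.

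\begin{mainthm}[{Kuit \cite[Section 6.2]{Kui13}}]
Suppose that $B\subseteq\aq$ is compact, convex and $\WP$-invariant. Every $\mu\in\Vs_P(X)$ with $\supp(\Rt_P\mu)\subseteq\Xi_P(B+\Gamma_P)$ satisfies
$$
\supp(\mu)\subseteq X\Big(\bigcap_{w\in\WH}w\cdot(B+\Gamma_P)\Big).
$$
\end{mainthm}

Kuit converts the hypothesis into a Paley--Wiener estimate for the Fourier transform on $X$ and shifts the contour in the inversion formula of Van den Ban and Schlichtkrull \cite{BS99}. This requires the meromorphic theory of $H$-fixed distribution vectors and intertwining operators, uniform estimates for expansions of Eisenstein integrals \cite{BS97}, and the residue calculus behind the inversion formula. We know of no other proof in this generality. In the Riemannian case, Gonzalez and Quinto \cite{GQ94} obtained support theorems by analytic microlocal analysis, and for real hyperbolic space Helgason \cite{Hel10} proved a related theorem by reduction to Volterra equations.

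Our proof runs as follows. Let $P$ be minimal, let $\pi$ be a finite dimensional representation of $G$, and for a $K$-finite function $f$ consider the matrix
$$
U(Y)=\int_{N_P}f(an\cdot x_0)\,\pi(an)\,dn\qquad(a=\exp Y,\ Y\in\aq).
$$
It is block triangular, and its diagonal part is $\Rt_Pf(a\cdot\xi_P)\pi(a)$. The invariance of the Killing form implies that each block above the diagonal has a derivative, in a direction belonging to $\Gamma_P$, which is bounded by a constant times the size of $U$. Hence, if $U$ decays rapidly along $-\Gamma_P$ and its diagonal is dominated by its other blocks, then $U=0$ by Gronwall's argument. A suitable choice of $\pi$ now shows that the vanishing of the transform is preserved under multiplication by certain bounded functions. These functions separate the points of each horosphere, and the Stone--Weierstrass theorem finishes the proof.

Several ingredients have well known precedents. Multiplying by coordinate functions and appealing to Weierstrass approximation is the method of Helgason \cite{Hel65} and Strichartz \cite{Str82} for the Euclidean Radon transform. The identity behind our differential inequality concerns the mixed term of the Casimir operator on a tensor product with a finite dimensional representation. Such tensor products were studied by Kostant \cite{Kos75}, and were used on symmetric spaces by Van den Ban \cite{Ban92}. The passage from functions and minimal parabolic subgroups to the general case follows the outline of \cite[Section 6.2]{Kui13}. The steps that we believe to be new are Lemma \ref{l:ode} and Proposition \ref{p:module}.

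We use definitions from \cite{Kui13}, but none of its results. Beyond basic structure theory, the proof relies on one quoted theorem, Van den Ban's convexity theorem, which is also needed in \cite{Kui13}. It locates horospheres relative to $K$-orbits and serves only to translate the hypotheses of the support theorem.

Section \ref{s:prelim} contains the notation. In Section \ref{s:radon} we define the transforms and record how the functions in question decay along horospheres. The main argument is given in Section \ref{s:horo}. In Section \ref{s:support} we deduce the support theorem (Theorem \ref{t:main}), a version for non-convex sets, and the injectivity of $\Rt_P$.

\section{Notation and preliminaries}\label{s:prelim}

In this section we fix notation, state the convexity theorem, and introduce a function that measures growth on $X$. The structure theory that we use can be found in \cite{Ban05}. The letters $C$ and $M$ denote positive constants that may change from line to line.

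\subsection{Reductive symmetric spaces}

Let $G$ be a reductive Lie group of the Harish-Chandra class, $\sigma$ an involution of $G$, and $H$ an open subgroup of $G^\sigma$. (In \cite{Kui13} it is assumed that $H$ is essentially connected; we will not need this.) Put $X=G/H$ and $x_0=eH$. Fix a Cartan involution $\theta$ commuting with $\sigma$, put $K=G^\theta$, and let $\fg=\fk\oplus\fp=\fh\oplus\fq$ be the eigenspace decompositions for $\theta$ and $\sigma$. We extend the Killing form of $[\fg,\fg]$ to a symmetric form $(\cdot\,,\cdot)$ on $\fg$ that is invariant under $\Ad(G)$, $\sigma$ and $\theta$, and for which $-(\cdot\,,\theta\,\cdot)$ is an inner product. The associated norm is written $|\cdot|$.

Let $\aq\subseteq\fp\cap\fq$ be maximal abelian and let $\Sigma$ be the root system of $\aq$ in $\fg$. For $\lambda\in\aq^*$ define $H_\lambda\in\aq$ by $(H_\lambda,\cdot)=\lambda$ on $\aq$. The groups $W_{K'}$ and the sets $X(S)$ and $\Xi_P(S)$ are as in the introduction. The polar decomposition says that $X=X(\aq)$.

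\subsection{Parabolic subgroups}\label{ss:parabolic}

Throughout, $P$ is a $\sigma\circ\theta$-stable parabolic subgroup containing $\exp\aq$. Such a group is determined by an element $Y_P\in\aq$: its Levi component $L_P=M_PA_P$ is the centralizer of $Y_P$, and $\fn_P$ is the sum of the root spaces for $\Sigma(P)=\{\alpha\in\Sigma:\alpha(Y_P)>0\}$. Both $\sigma$ and $\theta$ preserve $L_P$ and map $P$ to the opposite parabolic subgroup. We put
$$
\Gamma_P=\sum_{\alpha\in\Sigma(P)}\R_{\geq0}H_\alpha .
$$
This cone is $\WP$-invariant, because $L_P$ normalizes $N_P$.

The minimal groups $P_0$ of this kind correspond to the positive systems $\Sigma(P_0)$ of $\Sigma$, and $P_0\subseteq P$ if and only if $\Sigma(P)\subseteq\Sigma(P_0)$. When such a group $P_0$ has been chosen, we write $L$, $N$, $\Gamma$ for $L_{P_0}$, $N_{P_0}$, $\Gamma_{P_0}$, and $\rho$ for half the sum of the roots in $\Sigma(P_0)$. As $\rho(H_\alpha)>0$ for these roots, there is a $c>0$ with
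\begin{equation}\label{e:rho}
\rho(\gamma)\geq c\,|\gamma|\qquad(\gamma\in\Gamma).
\end{equation}
The group $L$ is the centralizer of $\aq$, so $\fl\cap\fp\cap\fq=\aq$. Writing $\bar\fn=\theta\fn=\sigma\fn$, we therefore have
\begin{equation}\label{e:perp}
\aq^\perp=(\fl\cap\fk)+(\fl\cap\fh)+\fn+\bar\fn,
\qquad
\bar\fn\subseteq(\fk+\fn)\cap(\fh+\fn).
\end{equation}

Every $g\in G$ lies in $K\exp(Y)(L\cap H)N$ for exactly one $Y=\fA(g)\in\aq$. The map $\fA$ is continuous: it is a compatible Iwasawa projection followed by the orthogonal projection onto $\aq$. Since $L$ centralizes $\aq$ and normalizes $N$,
\begin{equation}\label{e:cocycle}
\fA(g\exp(Y)n)=\fA(g)+Y,\qquad \fA(g'g)\in\fA(g'K)+\fA(g)
\end{equation}
for $g,g'\in G$, $Y\in\aq$ and $n\in N$.

\subsection{The convexity theorem}

We need one inclusion from the following result.

\begin{thm}[{Van den Ban \cite[Theorem 1.1]{Ban86}}]\label{t:convexity}
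If $H$ is connected and $Y\in\aq$, then $\fA(\exp(Y)H)$ is the sum of $\conv(\WH\cdot Y)$ and the convex cone generated by the $H_\alpha$ for those $\alpha\in\Sigma(P_0)$ whose root space meets $\fk\cap\fq+\fp\cap\fh$ non-trivially.
\end{thm}

For arbitrary $H$ it follows that $\fA(\exp(Y)H)\subseteq\conv(\WH\cdot Y)+\Gamma$, because every component of $H$ meets the normalizer of $\aq$ in $K\cap H$. We may apply this to the reductive symmetric space $L_P/(L_P\cap H)$ and its minimal parabolic subgroup $P_0\cap L_P$. Thus, whenever $P_0\subseteq P$,
\begin{equation}\label{e:conv}
\fA\big(\exp(Y)(L_P\cap H)\big)\subseteq\conv(\WP\cdot Y)+\Gamma\qquad(Y\in\aq).
\end{equation}
The case $P=G$ is included.

\subsection{Norms}

Let $\|g\|$ be the operator norm of $\Ad(g)$; then $\|g^{-1}\|=\|g\|\geq1$. For $n\in N$ the operator $\ad(\log n)$ is a polynomial in $\Ad(n)$. Hence $|\log n|\leq C\|n\|^M$, and $\|n\|^{-m}$ is integrable over $N$ and over its subgroups $N_P$ when $m$ is large.

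We let $G$ act on $E=\End(\fg)$ by conjugation and give $E$ the Hilbert--Schmidt inner product, which is $K$-invariant. The element $\sigma\in E$ is fixed by $H$. For $x=g\cdot x_0$ we can therefore define
$$
\sigma_x=\Ad(g)\,\sigma\,\Ad(g)^{-1}\in E,\qquad p(x)=\langle\sigma_x,\sigma_x\rangle .
$$
The function $p$ is $K$-invariant. For $Y\in\aq$ we have $\sigma_{\exp(Y)\cdot x_0}=\Ad(\exp 2Y)\sigma$, and $\sigma$ is orthogonal. It follows that
\begin{equation}\label{e:p}
p(\exp(Y)\cdot x_0)=\tr\Ad(\exp4Y)\geq\|\exp Y\|^4\geq1,
\qquad p(g\cdot x)\leq\|g\|^4p(x).
\end{equation}

\begin{lemma}\label{l:gauss}
The map $N\ni n\mapsto\sigma_{n\cdot x_0}$ is injective, and $\|n\|\leq C\,p(n\cdot x_0)^M$ for $n\in N$.
\end{lemma}

\begin{proof}
We have $\sigma_{n\cdot x_0}\,\sigma=\Ad(n)\Ad(\sigma(n)^{-1})$. In a basis of $\aq$-weight vectors, ordered by decreasing value of the weight on $H_\rho$, the first factor is upper and the second is lower unitriangular. The last column of the product is that of the first factor, and its last row is that of the second. Subtracting the product of this column and this row leaves a product of the same form and of smaller size. By induction, the entries of $\Ad(n)$ are polynomials in those of $\sigma_{n\cdot x_0}$. Since $\Ad$ is injective on $N$, both assertions follow.
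\end{proof}

\section{Radon transformation on a reductive symmetric space}\label{s:radon}

In Sections \ref{ss:transforms} and \ref{ss:spaces} we set up the objects that occur in the support theorem. In Section \ref{ss:decay} we extract the decay property on which the proof depends.

\subsection{Radon transforms}\label{ss:transforms}

We write $\Ds$ and $\Ds'$ for test functions and distributions, and let $\U(\fg)$ act on functions on $X$ and $\Xi_P$ through the left action of $G$. Let $\Es^1(X)$ and $\Es_b(X)$ be the Fr\'echet spaces of smooth functions $\phi$ such that every $u\phi$, $u\in\U(\fg)$, is integrable, respectively bounded. Integration embeds $L^1(X)$ into the dual space $\Es_b'(X)$. The support of an element of $\Es_b'(X)$ is that of its restriction to $\Ds(X)$.

The character $\delta(l)=|\det\Ad(l)|_{\fn_P}|$ of $L_P$ is inverted by $\sigma$, hence trivial on $L_P\cap H$. Therefore $\Xi_P$ carries an invariant measure, and the integral $\Rt_P\phi$ depends only on the point of $\Xi_P$.

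\begin{lemma}\label{l:L1}
The transform $\Rt_P$ is a continuous $G$-map $L^1(X)\to L^1_{\rm loc}(\Xi_P)$. Its transpose $\St_P$ is a continuous $G$-map $\Ds(\Xi_P)\to\Es_b(X)$.
\end{lemma}

\begin{proof}
The orbit $P\cdot x_0\simeq P/(L_P\cap H)$ is open in $X$, and $dl\,dn$ is a left Haar measure on $P=L_PN_P$. With suitable normalizations, therefore,
$$
\int_{L_P/(L_P\cap H)}\Rt_P|\phi|(kl\cdot\xi_P)\,dl=\int_{kP\cdot x_0}|\phi(x)|\,dx\leq\|\phi\|_{L^1}\qquad(k\in K).
$$
The invariant measure on $\Xi_P$ is the image of $\delta(l)\,dk\,dl$, so integration over $K$ proves the first assertion. The transpose is then a continuous $G$-map $\Ds(\Xi_P)\to L^\infty(X)$. By equivariance, $u\St_P\psi=\St_Pu\psi$ as distributions for every $u\in\U(\fg)$. Thus all derivatives of $\St_P\psi$ are bounded, and the second assertion follows from Sobolev's lemma.
\end{proof}

By Fubini's theorem on $G/(L_P\cap H)$, the map $\St_P$ is the dual Radon transform of \cite{Kui13}, given by integration over $H/(L_P\cap H)$. As in that article we put
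$$
\Rt_P\mu=\mu\circ\St_P\in\Ds'(\Xi_P)\qquad(\mu\in\Es_b'(X)).
$$
This agrees with the integral when $\mu\in L^1(X)$. For $\chi\in\Ds(G)$ the convolution $\chi*\mu\in\Es_b'(X)$ is defined by $(\chi*\mu)(f)=\mu(\check\chi*f)$, where $\check\chi*f(x)=\int_G\chi(g)f(g\cdot x)\,dg$. The equivariance of $\St_P$ gives
\begin{equation}\label{e:convolution}
\Rt_P(\chi*\mu)=\chi*\Rt_P\mu .
\end{equation}

\subsection{Spaces of functions and distributions}\label{ss:spaces}

Let $\Ss(X)$ be the space of $\phi\in\Es^1(X)$ such that $p^m\,u\phi$ is bounded for all $m\in\N$ and $u\in\U(\fg)$. Put $\Gamma_P^{\WH}=\bigcap_{w\in\WH}w\cdot\Gamma_P$. The space $\Es^1_P(X)$ consists of the sums $\phi_1+\phi_2$, where $\phi_1\in\Ss(X)$ and where $\phi_2\in\Es^1(X)$ is supported in $X(B'+\Gamma_P^{\WH})$ for some compact set $B'\subseteq\aq$. Finally,
$$
\Vs_P(X)=\{\mu\in\Es_b'(X):\chi*\mu\in\Es^1_P(X)\text{ for all }\chi\in\Ds(G)\}.
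$$

\begin{rem}
In \cite{Kui13}, the space $\Ss(X)$ is defined as the intersection of the $L^r$-Schwartz spaces of $X$ for $r>0$. If $\phi$ is in the $L^r$-Schwartz space, then $u\phi(g\cdot x_0)$ is bounded by a multiple of $\varphi_0(g\sigma(g)^{-1})^{1/r}$, where $\varphi_0$ is the basic spherical function of $G$ \cite[Theorem 17.1]{Ban92}. By Harish-Chandra's estimate, $\varphi_0(g\sigma(g)^{-1})\leq C\,p(g\cdot x_0)^{-\epsilon}$ for some $\epsilon>0$. Our spaces $\Ss(X)$, $\Es^1_P(X)$ and $\Vs_P(X)$ thus contain those of \cite{Kui13}.
\end{rem}

\subsection{Decay along horospheres}\label{ss:decay}

Fix a minimal $P_0\subseteq P$. Let $\Fs$ be the space of smooth functions $\phi$ on $X$ such that
\begin{equation}\label{e:F}
\sup_{g\in Q,\ \gamma\in\Gamma,\ n\in N}\big(e^{|\gamma|}\|n\|\big)^m\,\big|u\phi\big(g\exp(-\gamma)n\cdot x_0\big)\big|<\infty
\end{equation}
for all compact $Q\subseteq G$, all $m\in\N$ and all $u\in\U(\fg)$. This space is stable under $G$ and $\U(\fg)$, under convolution with continuous functions on $K$, and under multiplication by $\Es_b(X)$. For $\phi\in\Fs$ the integrals $\Rt_{P_0}\phi$ and $\Rt_P\phi$ converge everywhere and are continuous.

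\begin{lemma}\label{l:decay}
$\Es^1_P(X)\subseteq\Fs$.
\end{lemma}

\begin{proof}
Let $g\in Q$, $\gamma\in\Gamma$ and $n\in N$, and write $x=g\exp(-\gamma)n\cdot x_0$ in the form $k\exp(Y)\cdot x_0$ with $k\in K$ and $Y\in\aq$. By \eqref{e:cocycle} and the case $P=G$ of \eqref{e:conv}, we have $\fA(g)-\gamma\in\conv(\WH\cdot Y)+\Gamma$. Applying $\rho$ and using \eqref{e:rho}, we find
\begin{equation}\label{e:position}
c\,|\gamma|+\min_{w\in\WH}\rho(w\cdot Y)\leq\rho(\fA(g))\leq C .
\end{equation}
By \eqref{e:p}, every root satisfies $|\alpha(Y)|\leq\log p(x)$. Hence $e^{|\gamma|}\leq Cp(x)^M$. Moreover $p(n\cdot x_0)\leq\|g\exp(-\gamma)\|^4p(x)$, so that Lemma \ref{l:gauss} yields
\begin{equation}\label{e:size}
e^{|\gamma|}\|n\|\leq C\,p(x)^M .
\end{equation}
This proves \eqref{e:F} for $\phi\in\Ss(X)$.

Next let $\phi$ be smooth and supported in $X(B'+\Gamma_P^{\WH})$, with $B'$ compact. Only points $x\in\supp(\phi)$ matter in \eqref{e:F}. For these we can take $Y\in B'+\gamma'$ with $w\cdot\gamma'\in\Gamma_P\subseteq\Gamma$ for all $w\in\WH$. Then $\rho(w\cdot Y)\geq c|\gamma'|-C$, and \eqref{e:position} shows that $\gamma'$ is bounded. So $x$ stays in a compact set, and \eqref{e:F} follows from \eqref{e:size}.
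\end{proof}

\section{Support theorem for the horospherical transform}\label{s:horo}

In this section we prove a support theorem for $\Rt=\Rt_{P_0}$ on the space $\Fs$, where $P_0$ is minimal. We write $\xi_0=\xi_{P_0}$. Since real and imaginary parts can be treated separately, all functions are taken to be real valued. Functions on $X$ are also regarded as right $H$-invariant functions on $G$.

\subsection{A differential inequality}

Let $\pi$ be the representation of $G$ on $V=E\otimes E$, so that $\|\pi(g)\|\leq\|g\|^4$. For $f\in\Fs$ and $Y\in\aq$ define
$$
U_f(Y)=\int_Nf(an)\,\pi(an)\,dn\in\End(V),\qquad a=\exp Y .
$$
Let $\pr_\lambda$ be the projection onto the $\aq$-weight space of $V$ with weight $\lambda$, and put $U_f^{\kappa\lambda}=\pr_\kappa U_f\pr_\lambda$. As $\pi(n)-1$ raises weights,
\begin{equation}\label{e:triangular}
U_f(Y)=\Rt f(a\cdot\xi_0)\,\pi(a)+U_f'(Y),\qquad U_f'=\sum_{\kappa>\lambda}U_f^{\kappa\lambda}.
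\end{equation}
Here $\kappa>\lambda$ means that $\kappa-\lambda$ is a non-empty sum of roots in $\Sigma(P_0)$. In that case $H_{\kappa-\lambda}\in\Gamma\setminus\{0\}$.

Let $\Ks\subseteq\Fs$ be a finite dimensional $K$-invariant subspace, equipped with any norm, and put
$$
|U(Y)|=\max\{\|U_f(Y)\|:f\in\Ks,\ \|f\|\leq1\}.
$$
We write $\partial_Z$ for the derivative on $\aq$ in the direction $Z$.

\begin{lemma}\label{l:ode}
There is a constant $C$ such that
$$
\big\|\partial_{H_{\kappa-\lambda}}U_f^{\kappa\lambda}(Y)\big\|\leq C\,|U(Y)|
$$
for all weights $\kappa,\lambda$, all $Y\in\aq$ and all $f\in\Ks$ with $\|f\|\leq1$.
\end{lemma}

\begin{proof}
For $Z\in\fg$ let $\ell_Z$ and $r_Z$ denote differentiation at $t=0$ along the curves $\exp(tZ)g$ and $g\exp(tZ)$, respectively. Put
$$
I_Z=\int_N(\ell_Zf)(an)\,\pi(an)\,dn,\qquad J_Z=\int_N(r_Zf)(an)\,\pi(an)\,dn .
$$
Since $r_Zf(g)=\ell_{\Ad(g)Z}f(g)$, the estimate \eqref{e:F} shows that these integrals converge. It also justifies the differentiations under the integral sign below.

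Let $(Z_i)$ and $(Z^i)$ be bases of $\fg$ that are dual with respect to $(\cdot\,,\cdot)$. The tensor $\sum_iZ_i\otimes Z^i$ is $\Ad(G)$-invariant, and $\pi(g)\pi(Z)=\pi(\Ad(g)Z)\pi(g)$. Hence
$$
\sum_i(\ell_{Z_i}f)(g)\,\pi(Z^i)\pi(g)=\sum_i(r_{Z_i}f)(g)\,\pi(g)\pi(Z^i)\qquad(g\in G),
$$
and integration over $aN$ gives
\begin{equation}\label{e:key}
\sum_i\pi(Z^i)\,I_{Z_i}=\sum_iJ_{Z_i}\,\pi(Z^i).
\end{equation}

We write $\equiv$ for equality up to a term of norm at most $C|U(Y)|$, with $C$ independent of $Y$ and $f$. For the function $\Phi(g)=f(g)\pi(g)$, the Leibniz rule gives
$$
\int_N\ell_Z\Phi(an)\,dn=I_Z+\pi(Z)U_f\equiv I_Z,\qquad
\int_Nr_Z\Phi(an)\,dn=J_Z+U_f\pi(Z)\equiv J_Z .
$$
We make four observations.
\begin{enumerate}[(a)]
\item If $Z\in\fk$, then $\ell_Z$ is an endomorphism of $\Ks$, so $I_Z=U_{\ell_Zf}\equiv0$. If $Z\in\fh$, then $r_Zf=0$, so $J_Z=0$.
\item If $Z\in\fn$, then both integrals above vanish, because $a$ normalizes $N$ and $dn$ is bi-invariant. So $I_Z\equiv J_Z\equiv0$.
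\item If $l\in L$, then $l$ commutes with $a$, so $\int_N\Phi(anl)\,dn=|\det\Ad(l)|_\fn|\int_N\Phi(lan)\,dn$. Differentiating at $l=e$, we get $I_Z\equiv J_Z$ for $Z\in\fl$.
\item If $Z\in\aq$, then $\int_N\ell_Z\Phi(an)\,dn=\partial_ZU_f$. By (c), $I_Z\equiv J_Z\equiv\partial_ZU_f$.
\end{enumerate}
By (a) and (b), both $I_Z$ and $J_Z$ are $\equiv0$ for $Z\in(\fk+\fn)\cap(\fh+\fn)$. By (a) and (c), the same holds for $Z\in\fl\cap\fk$ and for $Z\in\fl\cap\fh$. In view of \eqref{e:perp}, it holds for all $Z\in\aq^\perp$.

Now let $(Z_i)$ consist of an orthonormal basis $(Y_j)$ of $\aq$ and a basis of $\aq^\perp$. Then \eqref{e:key} and (d) give
$$
\sum_j\big[\pi(Y_j),\partial_{Y_j}U_f\big]\equiv0 .
$$
The $(\kappa,\lambda)$-block of the left-hand side is $\sum_j(\kappa-\lambda)(Y_j)\,\partial_{Y_j}U_f^{\kappa\lambda}=\partial_{H_{\kappa-\lambda}}U_f^{\kappa\lambda}$.
\end{proof}

\subsection{Multiplication by bounded functions}

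Fix a set $\Omega\subseteq\aq$ with $\Omega-\Gamma=\Omega$. Let $\Ns$ be the space of $K$-finite $\phi\in\Fs$ such that $\Rt\phi=0$ on $\Xi_{P_0}(\Omega)$. Consider the map
$$
F:X\to\R\times E,\qquad F(x)=\frac{1}{p(x)}\,(1,\sigma_x).
$$
The entries of $\sigma_x$ span a finite dimensional $G$-invariant space of functions that are $O(p^{1/2})$. Hence all derivatives of $p$ are $O(p)$, and the components of $F$ are $K$-finite elements of $\Es_b(X)$.

\begin{prop}\label{p:module}
The space $\Ns$ is stable under multiplication by the components of $F$.
\end{prop}

\begin{proof}
Let $\phi\in\Ns$, and let $\Ks\subseteq\Fs$ be the span of the $K$-translates of $\phi/p$. Since $p$ is $K$-invariant, $pf\in\Ns$ for every $f\in\Ks$. We will show that $U_f=0$ on $\Omega$.

Let $\beta$ be the linear form on $V=E\otimes E$ given by the inner product of $E$, and let $v=\sigma\otimes\sigma$. Then $p(g\cdot x_0)=\beta(\pi(g)v)$. For $Y\in\Omega$, $a=\exp Y$ and $f\in\Ks$, we obtain from \eqref{e:triangular} that
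$$
0=\Rt(pf)(a\cdot\xi_0)=\beta\big(U_f(Y)v\big)=\Rt f(a\cdot\xi_0)\,p(a\cdot x_0)+\beta\big(U_f'(Y)v\big).
$$
By \eqref{e:p} we have $\|\pi(a)\|\leq p(a\cdot x_0)$. Thus the first term in \eqref{e:triangular} is dominated by the second, and
\begin{equation}\label{e:dominate}
\|U_f(Y)\|\leq C\sum_{\kappa>\lambda}\big\|U_f^{\kappa\lambda}(Y)\big\|\qquad(Y\in\Omega,\ f\in\Ks).
\end{equation}

Fix $Y\in\Omega$. By \eqref{e:F}, the quantity
$$
m(t)=\sup_{\gamma\in\Gamma}e^{t\rho(\gamma)}|U(Y-\gamma)|
$$
is finite for every $t>0$. Let $\kappa>\lambda$ and put $Z=H_{\kappa-\lambda}$, so that $Z\in\Gamma$ and $\rho(Z)>0$. For $\gamma\in\Gamma$ and $\|f\|\leq1$, the matrix $U_f(Y-\gamma-sZ)$ tends to $0$ as $s\to\infty$. Integrating the estimate of Lemma \ref{l:ode} along this ray, we find
$$
\big\|U_f^{\kappa\lambda}(Y-\gamma)\big\|\leq C\int_0^\infty|U(Y-\gamma-sZ)|\,ds\leq\frac{C\,m(t)}{t\,\rho(Z)}\,e^{-t\rho(\gamma)} .
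$$
As $Y-\gamma\in\Omega$, we may insert this into \eqref{e:dominate}. The result is $m(t)\leq Cm(t)/t$, with $C$ independent of $t$. Hence $m(t)=0$ for large $t$, and so $U_f(Y)=0$ for all $f\in\Ks$.

Take $f(x)=\phi(k\cdot x)/p(x)$ with $k\in K$, and apply $\pi(k)U_f(Y)=0$ to the vectors $1\otimes1$ and $\sigma\otimes1$, where $1\in E$ is the identity. This gives
$$
\int_N(\phi F)\big(k\exp(Y)n\cdot x_0\big)\,dn=0\qquad(k\in K,\ Y\in\Omega).
$$
The components of $\phi F$ are $K$-finite and lie in $\Fs$. They therefore belong to $\Ns$.
\end{proof}

\subsection{A support theorem for functions}

\begin{thm}\label{t:functions}
Let $\Omega\subseteq\aq$ satisfy $\Omega-\Gamma=\Omega$, and let $\phi\in\Fs$. If $\Rt\phi=0$ on $\Xi_{P_0}(\Omega)$, then $\phi=0$ on $K\exp(\Omega)N\cdot x_0$.
\end{thm}

\begin{proof}
The hypotheses pass to the convolutions of $\phi$ with $K$-finite functions on $K$. By the Peter--Weyl theorem we may therefore assume that $\phi\in\Ns$. Fix $g\in K\exp(\Omega)$ and put $F_g(n)=F(gn\cdot x_0)$. Repeated application of Proposition \ref{p:module} shows that
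$$
\int_Nq\big(F_g(n)\big)\,\phi(gn\cdot x_0)\,dn=0
$$
for every polynomial $q$ on $\R\times E$.

The value $F_g(n)$ determines $\sigma_{gn\cdot x_0}$, hence $\sigma_{n\cdot x_0}$, hence $n$ by Lemma \ref{l:gauss}. The first component of $F_g$ has no zeros. Moreover, $F=O(p^{-1/2})$, so $F_g$ vanishes at infinity by Lemma \ref{l:gauss} and \eqref{e:p}. By the Stone--Weierstrass theorem, the functions $q\circ F_g$ with $q(0)=0$ are dense in $C_0(N)$. The function $n\mapsto\phi(gn\cdot x_0)$ is continuous, integrable and orthogonal to all of them. It is therefore zero.
\end{proof}

\section{Support theorems}\label{s:support}

It remains to pass to distributions and to an arbitrary $\sigma\circ\theta$-stable parabolic subgroup $P$ containing $\exp\aq$.

\subsection{Distributions}

\begin{prop}\label{p:distributions}
Let $P_0\subseteq P$ be minimal, and let $\Omega\subseteq\aq$ be open with $\Omega-\Gamma=\Omega$. If $\mu\in\Vs_P(X)$ and $\Rt_P\mu$ vanishes on the open set $\fA^{-1}(\Omega)\cdot\xi_P$, then $\mu$ vanishes on the open set $\fA^{-1}(\Omega)\cdot x_0$.
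\end{prop}

\begin{proof}
Let $Y\in\Omega$. Choose an open ball $D$ around $0$ in $\aq$ with $Y+D+D\subseteq\Omega$, and put $\Omega'=Y+D-\Gamma$. Then $\Omega'+D\subseteq\Omega$. Since $K$ is compact and $\fA(K)=\{0\}$, there is a neighborhood $\mathcal O$ of $e$ in $G$ with $\fA(\mathcal O^{-1}K)\subseteq D$. By \eqref{e:cocycle},
$$
\mathcal O^{-1}\,\fA^{-1}(\Omega')\subseteq\fA^{-1}(\Omega).
$$

Let $\chi\in\Ds(G)$ be supported in $\mathcal O$. By Lemma \ref{l:decay}, $\phi=\chi*\mu$ belongs to $\Fs$. By \eqref{e:convolution} and the last inclusion, the continuous function $\Rt_P\phi$ vanishes on $\fA^{-1}(\Omega')\cdot\xi_P$. The set $\fA^{-1}(\Omega')$ is right $N$-invariant, and $N$ is the semidirect product of $N\cap L_P$ and $N_P$. With suitably normalized measures we therefore have
$$
\Rt_{P_0}\phi(g\cdot\xi_{P_0})=\int_{N\cap L_P}\Rt_P\phi(gn\cdot\xi_P)\,dn=0\qquad\big(g\in\fA^{-1}(\Omega')\big).
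$$
Theorem \ref{t:functions} shows that $\chi*\mu$ vanishes on $K\exp(\Omega')N\cdot x_0=\fA^{-1}(\Omega')\cdot x_0$. This open set does not depend on $\chi$. Letting $\chi$ run through an approximate identity, we see that $\mu$ vanishes on it. As $Y\in\Omega'$ and $Y\in\Omega$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Support theorems}

\begin{thm}[Support Theorem]\label{t:main}
Suppose that $B\subseteq\aq$ is compact, convex and $\WP$-invariant. Every $\mu\in\Vs_P(X)$ with $\supp(\Rt_P\mu)\subseteq\Xi_P(B+\Gamma_P)$ satisfies
$$
\supp(\mu)\subseteq X\Big(\bigcap_{w\in\WH}w\cdot(B+\Gamma_P)\Big).
$$
\end{thm}

\begin{proof}
Let $Y\in\aq$ lie outside the closed convex set $B+\Gamma_P$. We claim that $X(\{Y\})$ does not meet $\supp(\mu)$.

By separation, there is a $\nu\in\aq^*$ that is non-negative on $\Gamma_P$ and satisfies $\nu(Y)<\inf_B\nu$. (If $B$ is empty, the infimum is $+\infty$ and we take $\nu=0$.) Since $B$ is compact, this inequality survives small perturbations of $\nu$. Add a small positive multiple of $(Y_P,\cdot)$, with $Y_P$ as in Section \ref{ss:parabolic}, and perturb once more. In this way we arrange that $\nu(H_\alpha)>0$ for $\alpha\in\Sigma(P)$ and $\nu(H_\alpha)\neq0$ for all $\alpha\in\Sigma$. The positive system $\{\alpha:\nu(H_\alpha)>0\}$ then defines a minimal $P_0\subseteq P$, and $\nu\geq0$ on $\Gamma=\Gamma_{P_0}$. The open set
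$$
\Omega=\{Y'\in\aq:\nu(Y')<\inf\nolimits_B\nu\}
$$
contains $Y$, satisfies $\Omega-\Gamma=\Omega$, and is disjoint from $B+\Gamma$.

Suppose that $g\cdot\xi_P\in\Xi_P(B+\Gamma_P)$. Then $g\in K\exp(Y')(L_P\cap H)N_P$ with $Y'\in B+\Gamma_P$. The set $B+\Gamma_P$ is convex and $\WP$-invariant, and $N_P\subseteq N$. Hence \eqref{e:conv} gives $\fA(g)\in B+\Gamma_P+\Gamma=B+\Gamma$, so $\fA(g)\notin\Omega$. It follows that $\Rt_P\mu$ vanishes on $\fA^{-1}(\Omega)\cdot\xi_P$. By Proposition \ref{p:distributions}, $\mu$ vanishes on $\fA^{-1}(\Omega)\cdot x_0$, which contains $X(\{Y\})$. This proves the claim.

Now let $x\in\supp(\mu)$, and choose $Y\in\aq$ with $x\in X(\{Y\})$. For $w\in\WH$ we have $X(\{w^{-1}\cdot Y\})=X(\{Y\})$. The claim thus implies that $Y\in w\cdot(B+\Gamma_P)$ for every $w\in\WH$.
\end{proof}

For the horospherical transform, convexity and compactness can be dropped.

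\begin{cor}
Let $P_0$ be minimal, and let $S\subseteq\aq$ be closed with $S+\Gamma_{P_0}=S$. If $\mu\in\Vs_{P_0}(X)$ and $\supp(\Rt_{P_0}\mu)\subseteq\Xi_{P_0}(S)$, then $\supp(\mu)\subseteq X\big(\bigcap_{w\in\WH}w\cdot S\big)$.
\end{cor}

\begin{proof}
Apply Proposition \ref{p:distributions} with $P=P_0$ and $\Omega=\aq\setminus S$, and conclude as in the last paragraph of the preceding proof.
\end{proof}

\subsection{Injectivity}

We also recover the injectivity theorem of \cite[Section 6.3]{Kui13}.

\begin{cor}
The transform $\Rt_P$ is injective on $\Vs_P(X)$.
\end{cor}

\begin{proof}
Let $\Rt_P\mu=0$. By Proposition \ref{p:distributions} with $\Omega=\aq$, the functional $\mu$ vanishes on $\Ds(X)$. So does each $\chi*\mu$, which is an integrable function and hence zero. If $\chi$ runs through an approximate identity, then $\check\chi*f\to f$ in $\Es_b(X)$ for every $f\in\Es_b(X)$. Therefore $\mu=0$.
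\end{proof}

\begin{rem}
The constant in Lemma \ref{l:ode} depends on the $K$-types that occur in $\Ks$. The proof of Proposition \ref{p:module} needs a rate of decay $t$ that is large compared with this constant, and this is where the full force of \eqref{e:F} is used. No fixed exponential rate suffices in general, since the horospherical transform annihilates $K$-finite discrete series functions of sufficiently fast decay; see \cite[Section 4]{Kro07} and \cite[Section 6.3]{Kui13}.
\end{rem}

\end{document}
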